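# The cube-root law for completely bounded norms of right module maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C(m,n)$ be the largest ratio $\|T\|_{cb}/\|T\|$ over maps on the $m\times n$ matrices that are right module maps over the diagonal matrices. Levene and Timoney showed that the growth of $C(n,n)$ lies between $n^{1/4}$ and $n^{1/2}$. We prove that $C(m,n)\asymp\min\{m^{1/2},n^{1/3}\}$ uniformly in $m$ and $n$. We also determine when the bound $C(m,n)\le\sqrt m$ is attained, exactly and asymptotically, and answer a question of Levene and Timoney on unitary column operators.

## 1. Introduction

Let $M_{m,n}$ denote the complex $m\times n$ matrices with the operator norm, let $M_m=M_{m,m}$, and let $D_n\subseteq M_n$ be the diagonal algebra. The right $D_n$-module maps on $M_{m,n}$ are the maps

$$T[x_1\ \cdots\ x_n]=[a_1x_1\ \cdots\ a_nx_n]\qquad(x_j\in\mathbb C^m),$$

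where $a_1,\dots,a_n\in M_m$ are the *column operators* of $T$. Let $C(m,n)$ be the supremum of $\|T\|_{cb}$ over such maps with $\|T\|\le1$. It is attained, by compactness.

### Previous results

Levene and Timoney [LT] introduced these constants and proved the following.

* $C$ is nondecreasing in both variables, and $C(m,n)=C(n,n)$ for $m\ge n$ (Proposition 5.1, Theorem 5.7).
* $C(m,2)=1$, while $C(m,3)=\sqrt{3/2}$ and $C(m,4)=\sqrt2$ for $m\ge2$ (Theorems 3.2 and 5.5, Examples 6.1 and 6.2).
* $C(m,n)=\sqrt m$ for $n\ge m^2$ (Corollary 6.5).
* For $2\le n\le m^2$ (Corollary 6.8),
$$\sqrt{\max\{\lfloor\sqrt n\rfloor,\ n/\lceil\sqrt n\rceil\}}\le C(m,n)\le\sqrt{\min\{m,n/2\}}.$$

To my knowledge these are the best bounds previously known. They place the growth exponent of $C(n,n)$ in $[1/4,1/2]$.

### New results

We improve both exponents and find the true order in all dimensions.

**Theorem A.** *Let $\mu=\min\{m^{1/2},n^{1/3}\}$. For all $m,n\in\mathbb N$,*
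$$\mu/6\le C(m,n)\le\mu+1 .$$
*Moreover, as $n\to\infty$,*
$$\Big(\frac23-o(1)\Big)\Big(\frac n2\Big)^{1/3}\le C(n,n)\le\Big(\frac n2\Big)^{1/3}+2 .$$

The bound $\sqrt m$ has different thresholds for exact and for asymptotic attainment.

**Theorem B.**

1. *$C(m,n)=\sqrt m$ if and only if $n\ge m^2$.*
2. *For any sequence $(n_m)$ of positive integers, $C(m,n_m)/\sqrt m\to1$ as $m\to\infty$ if and only if $n_m/m^{3/2}\to\infty$.*

The "if" direction of part 1 is from [LT]. The other three implications are new. Theorem A and Theorem B(2) follow from two explicit estimates.

**Proposition 1.** *For all $m,n$, the number $c=C(m,n)$ satisfies*
$$\frac{(c-1)^2}{m}+\frac{(c-1)^6}{n^2}\le1 \tag{1}$$
*and*
$$c\le(n/2)^{1/3}+2. \tag{2}$$

**Proposition 2.** *For integers $1\le r\le m$,*
$$C(m,mr)\ge\frac{r(\sqrt m-1)}{r+\sqrt m+\sqrt{2r\log(em)}} . \tag{3}$$

Finally, let $C_{\mathcal U}(m,n)$ be the supremum of $\|T\|_{cb}/\|T\|$ over maps with unitary column operators. The extremal examples of [LT] are of this kind, and [LT, Question 7.6] asks whether $C_{\mathcal U}=C$ always. The answer is no.

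**Theorem C.** *$C_{\mathcal U}(m,3)<C(m,3)$ for every integer $m\ge3$.*

### Tools

Besides the results of [LT] listed above, we use three standard theorems.

**(H)** The noncommutative little Grothendieck inequality of Pisier, with Haagerup's constant ([H, Appendix]; see also [P]). If $S$ is a linear contraction from a C\*-algebra to a Hilbert space, there are states $f_1,f_2$ with $\|Sx\|^2\le f_1(x^*x)+f_2(xx^*)$ for all $x$.

**(G1)** Gordon's estimates [DS, Theorem II.13]. If $G$ is a $p\times q$ matrix of independent real standard Gaussians, then $\mathbb E\|G\|\le\sqrt p+\sqrt q$. If $p\ge q$, its smallest singular value has expectation at least $\sqrt p-\sqrt q$.

**(G2)** Gaussian concentration [BLM, Theorem 5.5]. If $G$ is a real standard Gaussian vector and $F$ is $1$-Lipschitz, then $\mathbb Ee^{sF(G)}\le\exp(s\,\mathbb EF(G)+s^2/2)$ for all real $s$.

## 2. Formulas for the two norms

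We write $\|\cdot\|_2$ and $\|\cdot\|_1$ for the Hilbert–Schmidt and trace norms. Inner products are linear in the first variable, and $\langle A,B\rangle=\operatorname{tr}(B^*A)$ for matrices.

Call a finite family $(y_j)$ in a Hilbert space *Bessel* if $\|\sum\lambda_jy_j\|^2\le\sum|\lambda_j|^2$ for all scalars $\lambda_j$. This says that the $y_j$ are the columns of a contraction. Contractions preserve Bessel families. A Bessel family in a $d$-dimensional space satisfies $\|y_j\|\le1$ and $\sum\|y_j\|^2\le d$.

The following lemma is a version of standard arguments going back to Smith; compare [LT, Lemma 2.3 and Proposition 4.4].

**Lemma 3.** *Let $T$ have column operators $a_1,\dots,a_n\in M_m$.*

*(a) $\|T\|^2=\max\sum_j|\langle a_jx_j,\xi\rangle|^2$, over unit vectors $\xi\in\mathbb C^m$ and Bessel families $(x_j)_{j=1}^n$ in $\mathbb C^m$.*

*(b) If $(x_l)$ is any finite Bessel family in $\mathbb C^m$ and $j(l)\in\{1,\dots,n\}$ are arbitrary indices, possibly repeated, then*
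$$\sum_l|\langle a_{j(l)}x_l,\xi\rangle|^2\le\|T\|^2\|\xi\|^2\qquad(\xi\in\mathbb C^m).$$

*(c) $\|T\|_{cb}=\max\|\sum_j\eta_ja_jy_j\|_2$, over unit vectors $\eta\in[0,\infty)^n$ and Bessel families $(y_j)_{j=1}^n$ in $(M_m,\|\cdot\|_2)$.*

*Proof.* (a) The sum equals $\|T(x)^*\xi\|^2$ for $x=[x_1\ \cdots\ x_n]$.

(b) For each index $j$ that occurs, choose a unit vector $(\lambda_l)_{j(l)=j}$ such that $x_j'=\sum_{j(l)=j}\lambda_lx_l$ satisfies
$$|\langle a_jx_j',\xi\rangle|^2=\sum_{j(l)=j}|\langle a_jx_l,\xi\rangle|^2 .$$
Put $x_j'=0$ for the other $j$. The family $(x'_j)$ is Bessel, so (a) applies.

(c) The $k$th ampliation acts on operators $x:\mathbb C^n\otimes\mathbb C^k\to\mathbb C^m\otimes\mathbb C^k$ by
$$T_k(x)=\sum_j(a_j\otimes I)\,x\,(e_je_j^*\otimes I).$$
Every unit vector of $\mathbb C^n\otimes\mathbb C^k$ has the form $\sum_j\eta_je_j\otimes f_j$, with $\eta$ as in the statement and each $f_j$ a unit vector. As $x$ ranges over contractions, the vectors $y_j=x(e_j\otimes f_j)$ range over all Bessel families in $\mathbb C^m\otimes\mathbb C^k=(M_{m,k},\|\cdot\|_2)$. Hence $\|T_k\|$ is the maximum of $\|Z\|_2$, where $Z=\sum_j\eta_ja_jy_j$ and $(y_j)$ is Bessel in $M_{m,k}$.

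If $k>m$, then, since $Z$ has rank at most $m$, there is an isometry $w:\mathbb C^m\to\mathbb C^k$ with $\|Zw\|_2=\|Z\|_2$. Replacing $y_j$ by $y_jw$ shows that $\|T_k\|\le\|T_m\|$. ∎

## 3. The upper bounds

In this section $\|T\|=1$ and $c=\|T\|_{cb}\ge1$. Fix $\eta$ and $(y_j)$ attaining the maximum in Lemma 3(c), and put
$$Z(b)=\sum_j\eta_j\,a_j\,b\,y_j\quad(b\in M_m),\qquad Z=Z(I).$$
Thus $\|Z\|_2=c$. For a rank-one projection $p\in M_m$ define
$$\gamma(p)=\frac1c\langle Z(p),Z\rangle,\qquad t(p)=\sum_j\|py_j\|_2^2 .$$
If $p_1,\dots,p_m$ are rank-one projections with sum $I$, then
$$\sum_i\gamma(p_i)=c,\qquad\sum_it(p_i)=\sum_j\|y_j\|_2^2\le n. \tag{4}$$

We bound the contributions $\gamma(p_i)$ in two ways. The module structure bounds each one separately, and (H) bounds them jointly for a suitable choice of the $p_i$.

**Lemma 4.** *For every rank-one projection $p$,*
$$|\gamma(p)|^2\le1-\frac{(c-1)^2}m\qquad\text{and}\qquad c\,|\gamma(p)|\le1+\tfrac12\sqrt{t(p)} .$$

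*Proof.* Write $p=vv^*$ with $\|v\|=1$, and put $\gamma=\gamma(p)$ and $R=Z(I-p)$. For any unit vector $g\in\mathbb C^m$, the family
$$v,\ (I-p)y_1g,\ \dots,\ (I-p)y_ng$$
is Bessel, because its last $n$ members form a Bessel family orthogonal to $v$. By Cauchy–Schwarz and Lemma 3(b), for every $j$ and $\xi$,
$$|\langle a_jv,\xi\rangle|^2+|\langle Rg,\xi\rangle|^2\le|\langle a_jv,\xi\rangle|^2+\sum_l|\langle a_l(I-p)y_lg,\xi\rangle|^2\le\|\xi\|^2 .$$
Taking the supremum over $g$ gives
$$(a_jv)(a_jv)^*\le B:=I-RR^*\qquad(1\le j\le n).$$
Therefore $0\le B\le I$, and $a_jv=B^{1/2}u_j$ for some vectors $u_j$ of norm at most $1$.

Let $U\in M_{m,n}$ have columns $\eta_ju_j$, and let $Y\in M_{n,m}$ have rows $v^*y_j$. Then $\|U\|_2\le1$, $\|Y\|\le1$ and $\|Y\|_2^2=t(p)$. Hence
$$Z(p)=B^{1/2}UY,\qquad\|UY\|_2\le1,\qquad\|UY\|_1\le\sqrt{t(p)} . \tag{5}$$
In particular $|\gamma|\le\|Z(p)\|_2\le1$.

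By (5),
$$c^2|\gamma|^2=|\langle UY,B^{1/2}Z\rangle|^2\le\|B^{1/2}Z\|_2^2=c^2-\|R^*Z\|_2^2 .$$
Since $R^*Z$ is an $m\times m$ matrix,
$$\sqrt m\,\|R^*Z\|_2\ge|\operatorname{tr}(R^*Z)|=c\,|c-\gamma|\ge c(c-1).$$
These two inequalities give the first assertion.

For the second, $Z=Z(p)+R$ gives
$$c\gamma=\|Z(p)\|_2^2+\operatorname{tr}(R^*B^{1/2}UY).$$
As $0\le R^*R\le I$, we have $\|R^*B^{1/2}\|^2=\|R^*R-(R^*R)^2\|\le1/4$. Now apply the trace norm bound in (5). ∎

**Lemma 5.** *There are rank-one projections $p_1,\dots,p_m$ with sum $I$ and numbers $d_i,w_i\ge0$ such that*
$$\sum_id_i\ge c-1,\qquad\sum_iw_i\le1,\qquad d_i\le|\gamma(p_i)|,\qquad d_i\le w_i\sqrt{t(p_i)} .$$

*Proof.* The map $S:M_{m,n}\to\mathbb C^m$, $S(x)=T(x)\eta$, is a contraction. View $M_{m,n}$ as a corner of a square matrix algebra, and apply (H) to $S$ composed with the compression onto this corner. We obtain positive matrices $\varphi\in M_n$ and $\psi\in M_m$, each of trace at most $1$, such that
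$$\|S(x)\|^2\le\operatorname{tr}(\varphi x^*x)+\operatorname{tr}(\psi xx^*)\qquad(x\in M_{m,n}). \tag{6}$$
Diagonalise $\psi=\sum_i\psi_ip_i$, and write $\gamma_i=\gamma(p_i)$ and $t_i=t(p_i)$.

For $1\le k\le m$ let $X_k=[y_1e_k\ \cdots\ y_ne_k]\in M_{m,n}$. The Bessel property says that $\sum_kX_k^*X_k\le I$. So the nonnegative numbers
$$s_i=\sum_k\operatorname{tr}(\varphi X_k^*p_iX_k)$$
have sum at most $1$. Also $\sum_k\operatorname{tr}(p_iX_kX_k^*)=t_i$.

Let $b=\sum_i\theta_ip_i$ with $\theta_i\in\mathbb C$. The $k$th column of $Z(b)$ is $S(bX_k)$. Applying (6) to $bX_k$ and summing over $k$ gives
$$\Big|\sum_i\theta_i\gamma_i\Big|^2\le\|Z(b)\|_2^2\le\sum_i|\theta_i|^2h_i,\qquad\text{where }h_i=s_i+\psi_it_i .$$
If $h_i=0$, this forces $\gamma_i=0$, and we set $q_i=\theta_i=0$. Otherwise set $q_i=|\gamma_i|^2/h_i$ and $\theta_i=\overline{\gamma_i}/h_i$. The inequality becomes $(\sum q_i)^2\le\sum q_i$, so $\sum q_i\le1$. Moreover
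$$|\gamma_i|=\sqrt{q_ih_i}\le\sqrt{q_is_i}+\sqrt{q_i\psi_i}\,\sqrt{t_i} .$$

Put $w_i=\sqrt{q_i\psi_i}$ and $d_i=\max\{0,\,|\gamma_i|-\sqrt{q_is_i}\}$. By Cauchy–Schwarz, $\sum w_i\le1$ and $\sum\sqrt{q_is_i}\le1$. Together with (4), this gives $\sum d_i\ge c-1$. ∎

**Proof of Proposition 1.** Take $T$ attaining $C(m,n)$, and use Lemma 5, again writing $t_i=t(p_i)$. Put $D=c-1$ and $\alpha=(1-D^2/m)^{1/2}$.

Lemma 4 gives $d_i\le\alpha$, and so $d_i^3\le\alpha w_i^2t_i$. By Hölder's inequality and (4),
$$D\le\sum_id_i\le\alpha^{1/3}\sum_iw_i^{2/3}t_i^{1/3}\le(\alpha n)^{1/3}.$$
Thus $D^6/n^2\le\alpha^2$, which is (1).

For (2) we may assume $D>1$. We claim that, for each $i$,
$$d_i\le\frac D2\,w_i+\frac{1+4/D}{4cD}\,t_i . \tag{7}$$
If $\sqrt{t_i}\le D/2$, this follows from $d_i\le w_i\sqrt{t_i}$. Otherwise $1<2\sqrt{t_i}/D$, and Lemma 4 gives $d_i\le(1+4/D)\sqrt{t_i}/(2c)$. Multiplying this by $d_i\le w_i\sqrt{t_i}$ yields
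$$d_i^2\le(Dw_i)\cdot\frac{(1+4/D)\,t_i}{2cD},$$
and (7) follows from the arithmetic–geometric mean inequality.

Summing (7) gives $D\le D/2+n(1+4/D)/(4cD)$. Since $c=D+1$, this means
$$\frac{D^3(D+1)}{D+4}\le\frac n2 .$$
Finally,
$$D^3(D+1)-(D-1)^3(D+4)=9D^2-11D+4>0 .$$
Hence $(c-2)^3\le n/2$. ∎

**Remark.** For an individual map $T$ of norm one, (1) and (2) hold for $c=\|T\|_{cb}$ with $n$ replaced by $\ell=\dim\operatorname{span}\{a_1,\dots,a_n\}$. Indeed, project each $y_j$ orthogonally onto $\operatorname{span}\{a_1^*Z,\dots,a_n^*Z\}$. This preserves $\sum_j\eta_j\langle y_j,a_j^*Z\rangle=c^2$, so the new family is again optimal. It satisfies $\sum\|y_j\|_2^2\le\ell$, and $n$ entered the estimates only through (4).

Consequently, a map $T(x)=\sum_{i=1}^\ell A_ixB_i$ on matrices of any size, with commuting normal $B_i$, satisfies $\|T\|_{cb}\le((\ell/2)^{1/3}+2)\|T\|$.

## 4. The lower bound

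The column operators will be a random orthonormal basis of the space of matrices supported on the first $r$ columns.

**Proof of Proposition 2.** We may assume $m\ge2$. Put $n=mr$, and identify $\mathbb R^n$ with the real $m\times r$ matrices by rearranging entries. Let $O$ be a real orthogonal $n\times n$ matrix, and let $b_1,\dots,b_n$ be its columns, viewed as $m\times r$ matrices. Let $T$ have column operators $a_j=[\,b_j\ \ 0\,]\in M_m$.

*Step 1: the completely bounded norm.* Orthonormality of the rows of $O$ gives $\sum_ja_ja_j^*=rI_m$. The matrices $y_j=a_j^*$ are orthonormal. Lemma 3(c) with $\eta_j=n^{-1/2}$ therefore gives
$$\|T\|_{cb}\ge n^{-1/2}\|rI_m\|_2=\sqrt r . \tag{8}$$

*Step 2: the norm is controlled by $r$ column operators at a time.* Let $P$ be the projection onto the first $r$ coordinates of $\mathbb C^m$, so that $a_j=a_jP$. For a Bessel family $(x_j)$ in $\mathbb C^m$, the weights $\omega_j=\|Px_j\|^2$ lie in $[0,1]$ and have sum at most $r$. Hence, for every unit vector $\xi$,
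$$\sum_j|\langle a_jx_j,\xi\rangle|^2\le\sum_j\omega_j\|b_j^*\xi\|^2\le\max_{|J|=r}\sum_{j\in J}\|b_j^*\xi\|^2 .$$

For a real $n\times r$ matrix $A$, view its $r$ columns as $m\times r$ matrices and place them side by side. Let $F(A)$ be the operator norm of the resulting $m\times r^2$ matrix, which is the same over $\mathbb R$ and over $\mathbb C$. Then $F$ is a norm and $F(A)\le\|A\|_2$. Writing $O_J$ for the submatrix of $O$ with columns in $J$, Lemma 3(a) gives
$$\|T\|\le\max_{|J|=r}F(O_J). \tag{9}$$

*Step 3: a random choice of $O$.* Let $O$ be Haar distributed. We compare $O_J$ with a Gaussian matrix through the polar decomposition, a classical device (see [MP]).

Let $G$ be an $n\times r$ real standard Gaussian matrix, with polar decomposition $G=Q|G|$. By left orthogonal invariance, $Q$ is independent of $|G|$ and has the same law as each $O_J$. By right orthogonal invariance, $\mathbb E|G|=\kappa I_r$ for a scalar $\kappa$. Thus $\mathbb E[G\mid Q]=\kappa Q$. By (G1),
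$$\kappa\ge\sqrt n-\sqrt r=\sqrt r(\sqrt m-1),\qquad\mathbb EF(G)\le\sqrt m+r .$$

For $s>0$ the function $e^{sF}$ is convex. Conditional Jensen and (G2) give
$$\mathbb Ee^{s\kappa F(O_J)}\le\mathbb Ee^{sF(G)}\le\exp\big(s(\sqrt m+r)+s^2/2\big).$$
There are $\binom{mr}r\le(em)^r$ sets $J$. Summing over them and using (9), we obtain
$$\mathbb Ee^{s\kappa\|T\|}\le\exp\big(r\log(em)+s(\sqrt m+r)+s^2/2\big).$$
Take $s=\sqrt{2r\log(em)}$. Then for some $O$,
$$\sqrt r(\sqrt m-1)\,\|T\|\le\kappa\|T\|\le\sqrt m+r+\sqrt{2r\log(em)} .$$
Combining this with (8) proves (3). ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** The upper bounds follow at once from (1) and (2).

Let $k=\lfloor\mu\rfloor$, so that $k^2\le m$ and $k^3\le n$. Since $\log(ek^2)\le2k$, monotonicity and (3) with $r=k$ give
$$C(m,n)\ge C(k^2,k^3)\ge\frac{k(k-1)}{4k}=\frac{k-1}4 .$$
As $C(m,n)\ge1$, it follows that $\mu<k+1\le4C(m,n)+2\le6C(m,n)$.

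For the asymptotic bound, let $k=\lfloor(n/2)^{1/3}\rfloor\ge2$ and use (3) with $r=2k$:
$$C(n,n)\ge C(k^2,2k^3)\ge\frac{2k(k-1)}{3k+\sqrt{4k\log(ek^2)}}=\Big(\frac23-o(1)\Big)k .\qquad∎$$

**Proof of Theorem B(2).** Suppose $n_m/m^{3/2}\to\infty$, and put $r=\min\{m,\lfloor n_m/m\rfloor\}$. Then $r/\sqrt m\to\infty$. By (3) and the bound $C(m,n)\le\sqrt m$,
$$1\ge\frac{C(m,n_m)}{\sqrt m}\ge\frac{1-m^{-1/2}}{1+\sqrt m/r+\sqrt{2\log(em)/r}}\longrightarrow1 .$$

Conversely, suppose $c_m=C(m,n_m)\sim\sqrt m$. Then $(c_m-1)^2/m\to1$, so (1) gives $(c_m-1)^6/n_m^2\to0$. Hence $m^3/n_m^2\to0$. ∎

**Proof of Theorem B(1).** Suppose $\|T\|=1$ and $\|T\|_{cb}=\sqrt m$. We must show that $n\ge m^2$.

Take $\eta$, $(y_j)$ and $Z$ as in Section 3. For each unit vector $g$ the family $(y_jg)$ is Bessel, so $\|Zg\|\le1$. Since $\|Z\|_2^2=m$, the matrix $Z$ is unitary. Replacing $y_j$ by $y_jZ^*$, we may assume $Z=I$.

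For every unit vector $g$ we now have
$$\sum_j\eta_j\langle a_jy_jg,g\rangle=1,\qquad\sum_j|\langle a_jy_jg,g\rangle|^2\le1 .$$
Equality in Cauchy–Schwarz gives $\langle a_jy_jg,g\rangle=\eta_j$. Hence $a_jy_j=\eta_jI$, and $a_j$ is invertible whenever $\eta_j>0$.

For $g\in\mathbb C^m$ define $m\times n$ matrices
$$X(g)=[\eta_1a_1^*g\ \cdots\ \eta_na_n^*g],\qquad Y(g)=[y_1g\ \cdots\ y_ng].$$
Let $\|g\|=1$. The identity $\langle x,X(g)\rangle=\langle T(x)\eta,g\rangle$ shows that $\|X(g)\|_1\le1$ and $\langle Y(g),X(g)\rangle=1$. Also $\|Y(g)\|\le1$.

Take a singular value decomposition $X(g)=\sum_i\sigma_iu_if_i^*$ with all $\sigma_i>0$. Then $\sum\sigma_i\le1$ and $\sum\sigma_i\langle Y(g)f_i,u_i\rangle=1$. This forces $Y(g)f_i=u_i$ for every $i$. In particular,
$$\operatorname{ran}\big(Y(g)X(g)^*\big)=\operatorname{ran}X(g). \tag{10}$$

If $h$ is a unit vector orthogonal to $g$, the Bessel property of $(y_j)$ gives
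$$\|Y(g)f\|^2+\|Y(h)f\|^2\le\|f\|^2\qquad(f\in\mathbb C^n).$$
Thus $Y(h)f_i=0$ for all $i$, and so $Y(h)X(g)^*=0$. A sesquilinear form that vanishes on all orthogonal pairs is a multiple of the inner product. Applying this to each matrix entry, we find $\Sigma\in M_m$ such that
$$Y(h)X(g)^*=\langle h,g\rangle\,\Sigma\qquad(g,h\in\mathbb C^m).$$

Fix $j$ with $\eta_j>0$. By (10), the range of $\Sigma$ contains $a_j^*g$ for every unit vector $g$, so $\Sigma$ is invertible. The block matrix
$$[\,Y(e_k)X(e_l)^*\,]_{k,l=1}^m=I_m\otimes\Sigma$$
therefore has rank $m^2$. It factors through $\mathbb C^n$, so $n\ge m^2$. ∎

## 6. Unitary column operators

**Proof of Theorem C.** Recall that $C(m,3)=\sqrt{3/2}$. If the theorem fails, compactness gives a map $T$ with unitary column operators $a_1,a_2,a_3$ and $2\|T\|_{cb}^2=3\|T\|^2$. Put $v_j=a_j^*$. Multiplying all the $a_j$ on the left and right by fixed unitaries changes neither norm. So we may assume $v_1=I$ and $v_2=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$.

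*Step 1: $\|T\|^2=2$.* By Lemma 3(c), $\|T\|_{cb}^2$ is the maximum of $\sum_j|\langle y_j,v_j\zeta\rangle|^2$ over $\zeta\in M_m$ with $\|\zeta\|_2=1$ and Bessel triples $(y_j)$ in $M_m$. This expression is convex in $(y_j)$, and every contraction $\mathbb C^3\to(M_m,\|\cdot\|_2)$ is an average of isometries. So we can choose a maximiser with $y_1,y_2,y_3$ orthonormal.

Since $C(m,2)=1$, for $i\ne j$ and any orthonormal pair $y,y'$ we have
$$|\langle y,v_i\zeta\rangle|^2+|\langle y',v_j\zeta\rangle|^2\le\|T\|^2 .$$
The three inequalities with $(y,y')=(y_i,y_j)$, $i<j$, sum to $2\|T\|_{cb}^2\le3\|T\|^2$. So all three are equalities.

Thus $y_i$ maximises $|\langle y,v_i\zeta\rangle|$ among unit vectors $y\perp y_j$, which means that $v_i\zeta\in\operatorname{span}\{y_i,y_j\}$. As this holds for both $j\ne i$, the unit vector $v_i\zeta$ is a multiple of $y_i$. Hence $\|T\|^2=2$, and the density matrix $\rho=\zeta\zeta^*$ satisfies
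$$\operatorname{tr}(\rho\,v_j^*v_i)=0\qquad(i\ne j). \tag{11}$$
By Lemma 3(a), for every unit vector $\xi$ and orthonormal triple $x_1,x_2,x_3$ in $\mathbb C^m$,
$$\sum_{j=1}^3|\langle x_j,v_j\xi\rangle|^2\le2 . \tag{12}$$

*Step 2: $\rho$ is supported on two coordinates.* Let $E=\{i:\rho_{ii}>0\}$, so that $\rho$ is supported on $L=\operatorname{span}\{e_i:i\in E\}$. For unimodular scalars $z_i$ put $\xi=\sum_{i\in E}z_i\sqrt{\rho_{ii}}\,e_i$. By (11), $\sum\rho_{ii}\lambda_i=0$, so $\xi\perp v_2\xi$. Taking $x_1=\xi$ and $x_2=v_2\xi$ in (12) shows that
$$\xi\wedge v_2\xi\wedge v_3\xi=0 . \tag{13}$$
This holds for all choices of the $z_i$. For distinct $i,k\in E$, the coefficient of $z_i^2z_k$ gives
$$(\lambda_k-\lambda_i)\,e_i\wedge e_k\wedge v_3e_i=0 .$$

Join $i,k\in E$ by an edge when $\lambda_i\ne\lambda_k$. Then $v_3$ preserves $\operatorname{span}\{e_i,e_k\}$ for every edge. This graph is complete multipartite. It has at least two parts because $\sum\rho_{ii}\lambda_i=0$, so it is connected.

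If $|E|\ge3$, some vertex $i$ has two neighbours, so $e_i$ is an eigenvector of $v_3$. By unitarity and connectedness, so is every $e_k$ with $k\in E$. Then (11) makes $\xi,v_2\xi,v_3\xi$ orthonormal, contradicting (13). After relabelling, therefore, $E=\{1,2\}$ with $\lambda_1\ne\lambda_2$, and $L$ is invariant under each $v_j$.

*Step 3: a third coordinate increases the norm.* A $2\times2$ unitary annihilated by a state has opposite eigenvalues, and hence trace zero. By (11) this applies to $v_3|_L$ and to $v_2^*v_3|_L$. Since $\lambda_1\ne\lambda_2$, both diagonal entries of $v_3|_L$ vanish.

Interchanging the first two coordinates if necessary, assume $\lambda_1\ne\lambda_3$. Take
$$\xi=\cos\theta\,e_1+\sin\theta\,e_3,\qquad x_1=\frac{e_1+\omega e_3}{\sqrt2},\qquad x_2=\frac{e_1-\omega e_3}{\sqrt2},\qquad x_3=e_2,$$
where $|\omega|=1$ and $\overline\omega\,(1-\overline{\lambda_1}\lambda_3)>0$. The left side of (12) equals
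$$1+\cos^2\theta+|\lambda_1-\lambda_3|\sin\theta\cos\theta .$$
This exceeds $2$ for small $\theta>0$, a contradiction. ∎

## 7. What remains open

Theorem A shows that every limit point of $C(n,n)/(n/2)^{1/3}$ lies in $[2/3,1]$. I have not determined whether the limit exists, or its value. The maps in Section 4 are random, and I do not know an explicit family with ratio of order $n^{1/3}$. The exact value of $C(3,5)$, asked for in [LT], is not determined here.

## References

[BLM] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities: A Nonasymptotic Theory of Independence*, Oxford University Press, 2013.

[DS] K. R. Davidson and S. J. Szarek, Local operator theory, random matrices and Banach spaces, in *Handbook of the Geometry of Banach Spaces*, Vol. I, North-Holland, 2001, 317–366.

[H] U. Haagerup, The Grothendieck inequality for bilinear forms on C\*-algebras, *Adv. Math.* 56 (1985), 93–116.

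[LT] R. H. Levene and R. M. Timoney, Completely bounded norms of right module maps, *Linear Algebra Appl.* 436 (2012). Numbering refers to the corrected version, arXiv:1102.4255.

[MP] M. B. Marcus and G. Pisier, *Random Fourier Series with Applications to Harmonic Analysis*, Annals of Mathematics Studies 101, Princeton University Press, 1981.

[P] G. Pisier, Grothendieck's theorem, past and present, *Bull. Amer. Math. Soc.* 49 (2012), 237–323; arXiv:1101.4195.
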